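\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ka}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ta}{\mathfrak{t}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\el}{\mathfrak{l}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\title{Rigidity of the Mackey deformation for nonlinear\\ and disconnected reductive groups}
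\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The contraction of a reductive Lie group $G$ to its Cartan motion group $G_0$ produces a continuous field of reduced $C^*$-algebras. Higson, for complex groups, and Afgoustidis, for linear real groups, showed that this field is assembled from constant pieces. We prove this for every reductive Lie group with finitely many components whose semisimple part has finite centre. We assume neither linearity nor any condition on the component group. Our pieces are larger than the earlier ones, are given by a closed formula, and are trivialized canonically. It follows that $C^*_r(G)$ is Morita equivalent to the associated graded algebra of $C^*(G_0)$. We also obtain the Mackey--Higson bijection, and a filtered Connes--Kasparov isomorphism, for all these groups.
\end{abstract}

\section{Introduction}

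The tempered dual $\widetilde G$ of a reductive Lie group $G$ is the spectrum of the reduced $C^*$-algebra $C^*_r(G)$. Describing it takes most of Harish-Chandra's work. If $K$ is a maximal compact subgroup and $\g=\ka\oplus\p$ is the Cartan decomposition, the dual of the motion group $G_0=K\ltimes\p$ is by contrast elementary. It consists of the representations
\[ \mathbf M_0(\chi,\mu)=\Ind_{K_\chi\ltimes\p}^{G_0}(\mu\otimes e^{i\chi}),\qquad \chi\in\p,\quad \mu\in\widehat{K_\chi}, \]
and two of these are equivalent exactly when the pairs $(\chi,\mu)$ are $K$-conjugate. Mackey \cite{Mac} suggested that the two duals should nevertheless match.

\paragraph{The Connes--Kasparov isomorphism.} The groups $G_0$ and $G=G_1$ belong to a smooth family $(G_t)$, and the algebras $C^*_r(G_t)$ form a continuous field. Connes and Higson observed that the Connes--Kasparov conjecture for $G$ says that this field has constant K-theory (see \cite[\S4]{BCH}, \cite[\S II.10]{Con}). The conjecture was proved by Wassermann \cite{Was} for linear connected reductive groups, by Lafforgue \cite{Laf} through a different method, and by Chabert, Echterhoff and Nest \cite{CEN} for all almost connected groups.

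\paragraph{Previous work on the Mackey analogy.} Higson \cite{Hig} found a much stronger form of constancy for complex semisimple groups. The field has a filtration whose subquotients are Morita equivalent to constant fields of commutative algebras. Skukalek \cite{Sku} treated finite extensions of those groups. Afgoustidis constructed a bijection $\widehat{G_0}\to\widetilde G$ for linear real groups \cite{Afg21} and proved Higson's rigidity theorem for linear connected reductive groups \cite{Afg19}.

Several refinements have followed. The inverse of the bijection is continuous \cite{AA}. Bradd, Higson and Yuncken \cite{BHY} tied the Connes--Kasparov isomorphism to Vogan's classification of the tempered representations with real infinitesimal character. Clare, Higson and Rom\'an \cite{CHR} embedded $C^*(G_0)$ in $C^*_r(G)$. Afgoustidis and Clare \cite{AC} showed that this embedding is a stratified equivalence, and that the bijection is a homeomorphism on each component of $\widetilde G$. Gaudillot-Estrada \cite{GE} proved an analogue for the primitive spectra of Hecke algebras.

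\paragraph{Beyond linear groups.} For real groups, the rigidity theorem and its $C^*$-algebraic refinements rest on Vogan's theory for linear groups in Harish-Chandra's class \cite{Vog81}. The argument of \cite{Hig,Afg19} also requires lowest $K$-types to have multiplicity one, and this is false in general. For $G=SL(2,\R)^3\rtimes\mathfrak S_3$, a generic representation induced from the spherical principal series of $SL(2,\R)^3$ is irreducible, and it contains the two-dimensional representation of $\mathfrak S_3$ twice as a lowest $K$-type.

In this note a \emph{reductive group} is a Lie group $G$ with finitely many components and reductive Lie algebra, such that the analytic subgroup with Lie algebra $[\g,\g]$ has finite centre. This includes the metaplectic groups, all other finite covers of linear reductive groups, and all their finite extensions.

\paragraph{Statement of the results.} For $x\in i\ka$, let $\kappa(x)$ be half the sum of the positive eigenvalues of $\ad x$ on $\p_\C$, minus half the sum of its positive eigenvalues on $\ka_\C$. If $V$ is a finite-dimensional unitary $K$-module, let $m_V(x)$ be the largest eigenvalue of $x$ on $V$. The \emph{height} of $\tau\in\widehat K$ is
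\begin{equation}\label{height} h(\tau)=\max_{x\in i\ka,\ \|x\|\le1}\big(m_\tau(x)-\kappa(x)\big). \end{equation}
Let $r_0<r_1<\cdots$ be the values of $h$, and let $V_p$ be the direct sum of the finitely many $K$-types of height $r_p$. For $\lambda\in i\ka$, write $V^\lambda$ for the eigenspace of $\lambda$ in $V$ with eigenvalue $\kappa(\lambda)+\|\lambda\|^2$. Set
\begin{equation}\label{model} \B[p]=\bigoplus_\lambda\ C_0\big(\p_\lambda,\End V_p^\lambda\big)^{K_\lambda}. \end{equation}
Here subscripts denote centralizers, and $\lambda$ runs through the finitely many $K$-orbits with $\|\lambda\|=r_p$ and $V_p^\lambda\neq0$.

Let $\mathcal C$ be the algebra of sections of $\{C^*_r(G_t)\}$ over $[0,1]$. The isotypical projections of the $K$-types of height $\le r_p$ generate closed ideals $\mathcal I[p]\subset\mathcal C$ and $\mathbf I_t[p]\subset C^*_r(G_t)$, whose unions over $p$ are dense. Put $\mathcal C[p]=\mathcal I[p]/\mathcal I[p-1]$ and $\mathbf C_t[p]=\mathbf I_t[p]/\mathbf I_t[p-1]$, with zero ideals for $p=-1$.

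\begin{thmA} Let $G$ be any reductive group.
\begin{enumerate}[(i)]
\item For every $p$, a full corner of $\mathcal C[p]\otimes\End V_p$ is canonically isomorphic, over $[0,1]$, to $C([0,1],\B[p])$. Thus the field $\{\mathbf C_t[p]\}$ is Morita equivalent to a constant field.
\item The filtration splits at $t=1$, that is, $C^*_r(G)\cong\bigoplus_p\mathbf C_1[p]$. Hence $C^*_r(G)$ is Morita equivalent to the associated graded algebra $\bigoplus_p\mathbf C_0[p]$ of $C^*(G_0)$.
\item Each $\mathcal C[p]$ has a finite filtration whose subquotients are Morita equivalent to constant fields of commutative algebras.
\end{enumerate}
\end{thmA}

Define the height $h(\pi)$ of a representation as the least height of its $K$-types, and call the $K$-types of that height \emph{lowest}. For $\chi\in\p$, let $L_\chi$ be its centralizer in $G$, and let $N_\chi$ be the group whose Lie algebra is the sum of the positive eigenspaces of $\ad\chi$.

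\begin{thmB} Let $G$ be any reductive group.
\begin{enumerate}[(i)]
\item An irreducible tempered representation with real infinitesimal character has a single lowest $K$-type, of multiplicity one. Each $\mu\in\widehat K$ arises in this way from exactly one such representation $\mathbf V_G(\mu)$.
\item The representations $\mathbf M(\chi,\mu)=\Ind_{L_\chi N_\chi}^G(\mathbf V_{L_\chi}(\mu)\otimes e^{i\chi})$ are irreducible, and $\mathbf M_0(\chi,\mu)\mapsto\mathbf M(\chi,\mu)$ is a bijection $\widehat{G_0}\to\widetilde G$.
\item This bijection preserves lowest $K$-types and their multiplicities. It is a homeomorphism on the set of representations of any given height, and its inverse is continuous.
\end{enumerate}
\end{thmB}

Theorem A(iii) extends the rigidity theorem of \cite{Afg19} to all reductive groups. Part (i) goes further even for linear groups: the algebras $\B[p]$ account for entire components of $\widetilde G$, non-Hausdorff points included, whereas the commutative subquotients of \cite{Afg19} cut these components into pieces. We do not treat semisimple groups with infinite centre, and we do not extend the embedding of \cite{CHR}.

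\paragraph{Contents of this note.} Section 2 lists the classical results that we use. Neither Vogan's classification nor the theory of $R$-groups is among them. Section 3 studies heights. Its ideas are Vogan's \cite{Vog79,Vog81}: $h$ is his lambda-norm, in the convex form due to Carmona (see \cite{SV}), Lemma \ref{fine} is his reduction to small $K$-types of quasi-split groups, and Lemma \ref{upper} is his cohomological argument. We phrase the latter with a zonotope, as is done in another setting in \cite{SvdB}. Formula \eqref{height} allows short proofs that apply to disconnected groups.

Section 4 identifies the subquotients for $G$ and $G_0$. The key step, Proposition \ref{indep}, is a form of Delorme's result \cite{Del} that normalized intertwining operators are constant on lowest $K$-types. We prove it by counting the zeros of a determinant. Section 5 passes to the field, following \cite{Hig,Afg19}.

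\section{Background and notations}

\subsection{The deformation field}

Let $G$ be a reductive group. We write $H^\circ$ for the identity component of a group $H$. The group $G^\circ$ is in Harish-Chandra's class. Fix a maximal compact subgroup $K$, a $K$-stable Cartan decomposition with involution $\theta$, and a $G$-invariant, $\theta$-invariant form $\langle\cdot,\cdot\rangle$ that is negative definite on $\ka$ and positive definite on $\p$. Its complex bilinear extension is Euclidean on $i\ka\oplus\p$, and we use it to identify linear forms with vectors. For $\chi\in\p$, the group $L_\chi=K_\chi\exp\p_\chi$ is again reductive, and $e^{i\chi}$ is its character $k\exp X\mapsto e^{i\langle\chi,X\rangle}$.

Write the Haar measure of $G=K\exp\p$ as $j(X)\,dk\,dX$, where $j(0)=1$ and $dk$ has mass one. For $t>0$, let $G_t$ be $K\times\p$ with the group law that makes $\varphi_t(k,X)=k\exp(tX)$ an isomorphism onto $G$. We give it the Haar measure $j(tX)\,dk\,dX$. These laws converge smoothly to that of $G_0$.

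The algebra $\mathcal C$ is the completion of $C_c^\infty(K\times\p\times[0,1])$ for the supremum of the reduced norms. It is a $C[0,1]$-algebra with fibres $C^*_r(G_t)$; at $t=0$ this uses the amenability of $G_0$ (see \cite[\S6]{Hig}). For $t>0$, the map $f\mapsto t^{-\dim\p}f\circ\varphi_t^{-1}$ identifies $C^*_r(G_t)$ with $C^*_r(G)$.

\subsection{Corners attached to a $K$-module}

Let $V$ be a finite-dimensional unitary $K$-module. Put
\[ e_V=\int_K k\otimes k\,dk,\qquad \A_t(V)=e_V\big(C^*_r(G_t)\otimes\End V\big)e_V,\qquad E_V(\pi)=(\pi\otimes V)^K. \]
The smooth compactly supported functions $f:G_t\to\End V$ with $f(k_1gk_2)=k_1f(g)k_2$ are dense in $\A_t(V)$. They act on $E_V(\pi)$ by $\int\pi(g)\otimes f(g)\,dg$. The map $\pi\mapsto E_V(\pi)$ is a bijection from the irreducible representations of $C^*_r(G_t)$ with $E_V(\pi)\ne0$ onto those of $\A_t(V)$.

Let $\A_1^\circ(V)$ be the corresponding algebra for $G^\circ$. The finite group $K/K^\circ$ acts on it by $(k\cdot f)(g)=kf(k^{-1}gk)k^{-1}$. Restriction of functions to $G^\circ$ gives
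\begin{equation}\label{fixed} \A_1(V)=\A_1^\circ(V)^{K/K^\circ}, \end{equation}
since both sides act faithfully on $(L^2(G)\otimes V)^K=(L^2(G^\circ)\otimes V)^{K^\circ}$. Evaluation at $1$ identifies $E_V(\Ind_{G^\circ}^G\pi)$ with $E_V(\pi)$, compatibly with \eqref{fixed}.

As in \cite{CCH}, we shall prove surjectivity statements with the following criterion.

\begin{lemma}[{\cite[11.1.6]{Dix}}]\label{rich} Let $A\to B$ be a morphism of $C^*$-algebras, with $B$ of type I. Suppose irreducible representations of $B$ pull back to nonzero irreducible representations, and inequivalent ones to inequivalent ones. Then the morphism is onto.
\end{lemma}

\subsection{Facts about tempered representations}

In (T1)--(T4) the group $G$ is connected. We write $P=MAN$ for a cuspidal parabolic subgroup with $MA$ stable under $\theta$, and $K_M=K\cap M$. For a discrete series representation $\sigma$ of $M$ and $\nu\in\aaa_\C$, put $\pi_{P,\sigma,\nu}=\Ind_P^G(\sigma\otimes e^\nu)$. The real part $\re\omega$ of an infinitesimal character $\omega$ is taken with respect to the real form $\mathfrak h_\C\cap(i\ka\oplus\p)$ of a $\theta$-stable Cartan subalgebra $\mathfrak h_\C$. Its norm does not depend on $\mathfrak h$.

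\begin{enumerate}[(T1)]
\item \emph{Discrete series} (Harish-Chandra, Schmid; see \cite[Ch.~6 and 8]{Wal}). Let $\lambda\in i\ka_M$ be regular in $\m$, with centralizer $\ta$. Let $\rho_n^M,\rho_c^M$ be the half-sums of the noncompact and compact roots of $\m$ that are positive on $\lambda$. If $\eta_\lambda=\lambda+\rho^M_n-\rho^M_c$ is analytically integral, there is a discrete series representation $\sigma_\lambda$ of $M^\circ$ with infinitesimal character $\lambda$. It contains the $K_M^\circ$-type of highest weight $\eta_\lambda$ once. Its other highest weights are obtained by adding positive roots to $\eta_\lambda$. Every discrete series representation of $M^\circ$ arises so. The class of $\sigma_\lambda$, the $K_M^\circ$-orbit of $\lambda$ and this minimal type determine one another. A discrete series representation of $M$ restricts to a finite sum of $\sigma_\lambda$, with $\lambda$ in a single $K_M$-orbit.

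\item \emph{Induced representations} (Harish-Chandra, Langlands; see \cite[Ch.~5, 12 and 13]{Wal}). The representation $\pi_{P,\sigma,\nu}$ has finite length and infinitesimal character $\lambda+\nu$. Its composition factors do not depend on $N$. For $\chi\in\aaa$, it is a finite sum of irreducible tempered representations when $\nu=i\chi$, and every irreducible tempered representation occurs in such a sum.

\item \emph{Langlands' lemma} (\cite[\S IV.4]{BW}, with (T2) for Levi subgroups). Suppose $\re\nu$ is positive on the roots of $\aaa$ in $\mathfrak n$. Then the Langlands quotient occurs once in $\pi_{P,\sigma,\nu}$. Every other composition factor occurs in some $\pi_{P',\sigma',\nu'}$ with $\|\re\nu'\|<\|\re\nu\|$.

\item \emph{Intertwining operators} (\cite[Theorem 38.1]{HC}, \cite{KS}; see also \cite[Ch.~13 and 14]{Wal}). If $\pi_{P,\sigma,i\chi}$ and $\pi_{P',\sigma',i\chi'}$ share a summand, then $(M,\sigma,\chi)$ and $(M',\sigma',\chi')$ are $K$-conjugate. The space $\Hom_G(\pi_{P,\sigma,i\chi},\pi_{P,\sigma',i\chi})$ is spanned by the values at $\xi=\chi$ of families of intertwiners
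\[ J(\xi):\pi_{P,\sigma,i\xi}\to\pi_{P,\sigma',ik\xi}\qquad(\xi\in\aaa), \]
where $k\in N_K(\aaa)$ satisfies $k\sigma\cong\sigma'$ and $k\chi=\chi$. These families are continuous in $\xi$ on each $K$-isotypical subspace of the compact picture.
\end{enumerate}

For arbitrary $G$, we take $P$ in $G^\circ$ and set
\[ \Pi(P,\lambda,\chi)=\Ind_{M^\circ AN}^G\big(\overline{\sigma_\lambda}\otimes e^{i\chi}\big),\qquad\chi\in\aaa. \]
If $G$ is connected, this is the sum of the $\pi_{P,\sigma,i\chi}$ over the summands $\sigma$ of $\Ind_{M^\circ}^M\overline{\sigma_\lambda}$. In general it is induced from that sum. By (T2) and Clifford theory, the irreducible summands of the $\Pi(P,\lambda,\chi)$ are exactly the elements of $\widetilde G$. Evaluation at $1$ gives identifications that do not depend on $N$, $\nu$ or $\chi$:
\begin{equation}\label{frob} E_V(\pi_{P,\sigma,\nu})=(\sigma\otimes V)^{K_M},\qquad E_V(\Pi(P,\lambda,\chi))=\Hom_{K_M^\circ}(\sigma_\lambda,V). \end{equation}

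\section{Heights of $K$-types}

\subsection{Parameters}

The function $\kappa$ is even, positively homogeneous and $K$-invariant. In particular $h(\overline\tau)=h(\tau)$. Call $\lambda\in i\ka$ a \emph{parameter} of $\tau$ if $\|\lambda\|=h(\tau)$ and $m_\tau(\lambda)=\kappa(\lambda)+\|\lambda\|^2$. By homogeneity, the parameters are the points where $m_\tau(x)-\kappa(x)-\frac12\|x\|^2$ attains its maximum, which is $\frac12h(\tau)^2$. We write $h_\chi$ for the height function of $L_\chi$.

\begin{lemma}\label{hered} For $\chi\in\p$, the functions $\kappa$ of $\g$ and of $\g_\chi$ agree on $i\ka_\chi$. Hence $h_\chi(\mu)\le h(\tau)$ whenever $\mu$ occurs in $\tau|_{K_\chi}$.
\end{lemma}
\begin{proof} The map $\ad\chi$ is a $\ka_\chi$-equivariant isomorphism from $\ka\cap\ka_\chi^\perp$ to $\p\cap\p_\chi^\perp$. The contributions of these two spaces to $\kappa$ cancel.
\end{proof}

Taking $\chi$ generic, we see that the same holds for the centralizer of an abelian subspace of $\p$.

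Fix a Cartan subalgebra of $\ka$ and positive roots, with half-sum $\rho_c$ and Weyl group $W_K$. The nonzero weights of $\p_\C$, listed with multiplicity, come in opposite pairs. Choose one weight $\beta$ from each pair and form the $W_K$-invariant convex set $Z=\sum_\beta[-\frac12,\frac12]\beta$.

\begin{lemma}\label{zono} Suppose $K$ is connected and $\tau$ has highest weight $\eta$. Let $z$ be the point of $Z$ nearest to $\eta+\rho_c$. Then $\lambda=\eta+\rho_c-z$ is the only dominant parameter of $\tau$. In particular $h(\tau)=\operatorname{dist}(\eta+\rho_c,Z)$.
\end{lemma}
\begin{proof} Put $q(x)=\langle\eta+\rho_c,x\rangle-\max_{z'\in Z}\langle z',x\rangle-\frac12\|x\|^2$. For dominant $x$, this equals $m_\tau(x)-\kappa(x)-\frac12\|x\|^2$. For every $x$ we have
\[ q(x)\le\langle\lambda,x\rangle-\tfrac12\|x\|^2\le\tfrac12\|\lambda\|^2. \]
Since $z$ maximizes $\langle\cdot,\lambda\rangle$ on $Z$, equality holds throughout at $x=\lambda$, and nowhere else. Replacing $x$ by its dominant conjugate does not decrease $q$, so $\lambda$ is dominant.
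\end{proof}

For general $K$, the summands of $\tau|_{K^\circ}$ are conjugate and all have height $h(\tau)$. So only finitely many $K$-types have height below a given bound.

For the rest of this section, \emph{$r\geq0$ is fixed and all $K$-types of $V$ have height at most $r$}. Then
\begin{equation}\label{bound} m_V(x)\le\kappa(x)+r\|x\|\qquad(x\in i\ka). \end{equation}
Let $\Lambda(V)$ be the set of $\lambda$ with $\|\lambda\|=r$ and $V^\lambda\ne0$. It is the set of parameters of the $K$-types of height $r$ in $V$, hence a finite union of orbits. For $\lambda\in\Lambda(V)$, the space $V^\lambda$ is the top eigenspace of $\lambda$.

\begin{lemma}\label{top} Restriction maps $\End_K(V)$ onto the algebra of $K$-equivariant families $(b_\lambda\in\End V^\lambda)_{\lambda\in\Lambda(V)}$. Its kernel consists of the endomorphisms that vanish on the $K$-types of height $r$.
\end{lemma}
\begin{proof} Suppose $K$ is connected. Each orbit in $\Lambda(V)$ has one dominant point $\lambda$, and $V^\lambda=\bigoplus\Hom_K(\tau,V)\otimes\tau^\lambda$, summed over the $\tau$ with parameter $\lambda$. The top eigenspace $\tau^\lambda$ is the irreducible module of the connected group $K_\lambda$ with the same highest weight as $\tau$. So the $\tau^\lambda$ are pairwise inequivalent. By Lemma \ref{zono}, each $\tau$ of height $r$ contributes to exactly one dominant $\lambda$. This proves the connected case. The general case follows by taking invariants under $K/K^\circ$.
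\end{proof}

\subsection{Structure of the top eigenspaces}

Fix $\lambda\in\Lambda(V)$ and a maximal abelian subspace $\aaa$ of $\p_\lambda$. Let $\el=\ka_\lambda\oplus\p_\lambda$, with its function $\kappa_\el$. Let $\ta$ be the centralizer of $\aaa$ in $\ka_\lambda$, and $\Gamma$ the normalizer of $\aaa$ in $K_\lambda$. Let $\uu\subset\g_\C$ be the sum of the positive eigenspaces of $\ad\lambda$. For $y\in i\ka_\lambda$, put
\[ \gamma(y)=\tfrac12\operatorname{tr}(\ad y|_{\uu\cap\p_\C})-\tfrac12\operatorname{tr}(\ad y|_{\uu\cap\ka_\C}). \]

\begin{lemma}\label{fine}
\begin{enumerate}[(a)]
\item The algebra $\ta$ is abelian, and $y\in i\ta$ acts on $V^\lambda$ by the scalar $\langle\lambda,y\rangle+\gamma(y)$.
\item For $\chi\in\aaa$, an endomorphism of $V^\lambda$ that commutes with $\Gamma_\chi$ commutes with $K_{\lambda,\chi}$.
\item Restriction is an isomorphism $C_0(\p_\lambda,\End V^\lambda)^{K_\lambda}\to C_0(\aaa,\End V^\lambda)^\Gamma$.
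\end{enumerate}
\end{lemma}
\begin{proof} Let $y\in i\ka_\lambda$, and let $c$ be an eigenvalue of $y$ on $V^\lambda$. For small $s>0$ we have
\[ \kappa(\lambda+sy)=\kappa(\lambda)+s\gamma(y)+s\kappa_\el(y),\qquad r\|\lambda+sy\|=r^2+s\langle\lambda,y\rangle+O(s^2). \]
Since $\kappa(\lambda)+r^2+sc$ is an eigenvalue of $\lambda+sy$, \eqref{bound} gives $c\le\langle\lambda,y\rangle+\gamma(y)+\kappa_\el(y)$. Applying this to $\pm y$, we get
\begin{equation}\label{small} |c-\langle\lambda,y\rangle-\gamma(y)|\le\kappa_\el(y). \end{equation}

(a) For $y\in i\ta$, Lemma \ref{hered} shows that $\kappa_\el(y)$ can be computed in $\ta\oplus\aaa$. There it is minus half the sum of the positive eigenvalues of $\ad y$ on $\ta_\C$. By \eqref{small} this sum is zero, and both assertions follow.

(b) By (a), $\ta\oplus\aaa$ is a Cartan subalgebra of $\el$ with no imaginary roots. The complexification of $\ka_{\lambda,\chi}$ is spanned by $\ta$ and the vectors $Y_\beta=X_\beta+\theta X_\beta$, where $X_\beta$ is a root vector of $\el$ and $\beta(\chi)=0$. If $\beta|_\ta\neq0$, then $Y_\beta$ lies in $[\ta_\C,Y_\beta]$, so it acts by zero on $V^\lambda$.

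Suppose $\beta$ is real. Take $X_\beta$ real and such that $X_\beta,-\theta X_\beta$ belong to a standard $\mathfrak{sl}_2$-triple. Then $n_\beta=\exp(\frac\pi2Y_\beta)$ lies in $\Gamma_\chi$. By Lemma \ref{hered}, $\kappa_\el(iY_\beta)$ can be computed in the centralizer of $\aaa\cap\ker\beta$ in $\el$. The derived algebra of this centralizer has real rank one, has a real root and has no imaginary root. It is therefore $\mathfrak{sl}(2,\R)$ or $\mathfrak{su}(2,1)$. We find $\kappa_\el(iY_\beta)=\frac12\cdot2=1$ in the first case, and $\frac12(2+1)-\frac12\cdot1=1$ in the second.

By \eqref{small}, the eigenvalues of $iY_\beta$ on $V^\lambda$ lie in an interval of length $2$. The function $c\mapsto e^{-i\pi c/2}$ is injective on such an interval, so $Y_\beta$ acts on $V^\lambda$ as a polynomial in $n_\beta$. Thus an endomorphism that commutes with $\Gamma_\chi$ commutes with $K_{\lambda,\chi}^\circ$. Finally $K_{\lambda,\chi}=K_{\lambda,\chi}^\circ\Gamma_\chi$, because the maximal abelian subspaces of $\p_{\lambda,\chi}$ are conjugate under $K^\circ_{\lambda,\chi}$.

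(c) The map $K_\lambda\times\aaa\to\p_\lambda$ is proper and onto, and $K_\lambda$-conjugate elements of $\aaa$ are $\Gamma$-conjugate. By (b), the formula $b(k\chi)=kb(\chi)k^{-1}$ therefore gives a well-defined continuous extension of any $\Gamma$-equivariant function $b$.
\end{proof}

By (a), $\ta\oplus\aaa$ is a $\theta$-stable Cartan subalgebra of $\g$. So $Z_{G^\circ}(\aaa)=MA$ is the Levi factor of a cuspidal parabolic subgroup, and $\lambda$ is regular in $\m$. The cancellation in Lemma \ref{hered} gives $\gamma|_{i\ta}=\rho_n^M-\rho_c^M$. Hence
\begin{equation}\label{weight} \ta\text{ acts on }V^\lambda\text{ by the weight }\eta_\lambda. \end{equation}
In particular $\eta_\lambda$ is analytically integral, and $\sigma_\lambda$ exists.

\subsection{The height of a tempered representation}

\begin{lemma}\label{lower} Let $MAN$ be cuspidal, and let $\sigma_\lambda$ be a discrete series representation of $M^\circ$.
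\begin{enumerate}[(a)]
\item If $\|\lambda\|>r$, then $\Hom_{K_M^\circ}(\sigma_\lambda,V)=0$.
\item If $\|\lambda\|=r$, every element of $\Hom_{K_M^\circ}(\sigma_\lambda,V)$ vanishes on the non-minimal types. Evaluation at a highest weight vector of the minimal type is an isomorphism of this space onto $V^\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof} By Lemma \ref{hered}, $\langle\eta_\lambda,\lambda\rangle=\kappa(\lambda)+\|\lambda\|^2$. By (T1), every other highest weight of $\sigma_\lambda$ takes a larger value on $\lambda$. Comparison with \eqref{bound} gives (a) and the first assertion of (b). It also shows that evaluation is injective, with values in $V^\lambda$.

Suppose $V^\lambda\ne0$. As $\lambda$ is regular in $\m$, the space $\aaa$ is maximal abelian in $\p_\lambda$, so \eqref{weight} applies. The positive root vectors of $\ka_M$ raise the eigenvalue of $\lambda$, so they annihilate $V^\lambda$. Every nonzero element of $V^\lambda$ is thus a highest weight vector of weight $\eta_\lambda$, and evaluation is onto.
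\end{proof}

\begin{lemma}\label{upper} Let $G$ be connected. A nonzero admissible $(\g,K)$-module $X$ with infinitesimal character $\omega$ has height at most $\|\re\omega\|$.
\end{lemma}
\begin{proof} Let $\tau$ be a lowest $K$-type of $X$, and write $\eta+\rho_c=\lambda+z$ as in Lemma \ref{zono}. We may assume $\lambda\ne0$. Define $\uu$ from $\lambda$ as above. Let $\delta$ be the $K_\lambda$-type of highest weight $\eta-2\rho(\uu\cap\p_\C)$, where $\rho(\cdot)$ denotes a half-sum of weights. We claim that $\delta$ occurs in $H^*(\uu,X)$.

By the Hochschild--Serre spectral sequence \cite[\S5.2]{Vog81}, the Euler characteristic of $H^*(\uu,X)$ as a $K_\lambda$-module equals that of
\[ H^*(\uu\cap\ka_\C,X)\otimes\textstyle\bigwedge^*(\uu\cap\p_\C)^*, \]
in which all multiplicities are finite by Kostant's theorem. By Weyl's formula, a $K$-type of $X$ with highest weight $\eta'$ contributes $\pm1$ to the multiplicity of $\delta$ for each solution of
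\[ w(\eta'+\rho_c)=\eta+\rho_c-\sum_{\beta\in Q}\beta. \]
Here $w\in W_K$, and $Q$ is a sublist of the weights of $\uu\cap\p_\C$.

The right side is $\lambda+z'$, with $z'=z-\sum_Q\beta$. Since $z$ maximizes $\langle\cdot,\lambda\rangle$ on $Z$, each weight of $\uu\cap\p_\C$ has coefficient $\frac12$ in $z$. So $z'\in Z$. If $Q$ is not empty, then $\langle z',\lambda\rangle<\langle z,\lambda\rangle$, so $z'$ is not the point of $Z$ nearest to $\lambda+z'$. By Lemma \ref{zono}, the $K$-type $\eta'$ would then have height less than $\|\lambda\|$, which is impossible. So $Q$ is empty, $w=1$ and $\eta'=\eta$. The claim follows.

By the Casselman--Osborne theorem \cite[\S3.1]{Vog81}, the eigenvalues of the central element $\lambda$ of $\el_\C$ on $H^*(\uu,X)$ have the form $\langle\omega'-\rho(\uu),\lambda\rangle$, with $\omega'$ a Weyl conjugate of $\omega$. Comparing with its value on $\delta$ gives $\langle\omega',\lambda\rangle=\langle\eta,\lambda\rangle-\kappa(\lambda)=\|\lambda\|^2$. Hence $\|\lambda\|\le\|\re\omega\|$.
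\end{proof}

\begin{prop}\label{ht} For any reductive $G$, every irreducible summand of $\Pi(P,\lambda,\chi)$ has height $\|\lambda\|$.
\end{prop}
\begin{proof} The lower bound follows from \eqref{frob} and Lemma \ref{lower}(a). For the upper bound, restrict to $G^\circ$. The real parts of the infinitesimal characters that occur have norm $\|\lambda\|$, so Lemma \ref{upper} applies.
\end{proof}

\section{The subquotients of the reduced $C^*$-algebras}

Fix $p$, and write $r=r_p$, $V=V_p$ and $\B=\B[p]$. The module $V$ is self-dual, so $e_V$ is a full projection for $\mathbf C_t[p]\otimes\End V$ and for $\mathcal C[p]\otimes\End V$. The corner it defines in $\mathbf C_t[p]\otimes\End V$ is a quotient $\mathbf Q_t$ of $\A_t(V)$. The irreducible representations of $\mathbf Q_t$ are the $E_V(\pi)$ with $h(\pi)=r$.

We regard $\B$ as the algebra of continuous $K$-equivariant functions
\[ (\lambda,\chi)\longmapsto b(\lambda,\chi)\in\End V^\lambda,\qquad\lambda\in\Lambda(V),\quad\chi\in\p_\lambda, \]
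that vanish at infinity. Apply Lemma \ref{top} to $L_\chi$ and $V|_{K_\chi}$, as Lemma \ref{hered} allows. It shows that the fibre of $\B$ over the orbit of $\chi$ is the quotient of $\End_{K_\chi}(V)$ corresponding to the $K_\chi$-types of height $r$. So the irreducible representations of $\B$ are the spaces
\begin{equation}\label{irrB} E(\chi,\mu)=(\mu\otimes V)^{K_\chi}\ne0,\qquad h_\chi(\mu)=r, \end{equation}
indexed by pairs $(\chi,\mu)$ up to conjugacy.

\subsection{Subquotients of the reductive group's algebra}

Let $\lambda\in\Lambda(V)$, let $\aaa$ be maximal abelian in $\p_\lambda$, and let $P=MAN$ be a parabolic subgroup of $G^\circ$ with split component $\aaa$. By \eqref{frob} and Lemma \ref{lower}(b),
\[ E_V(\Pi(P,\lambda,\chi))=V^\lambda\qquad(\chi\in\aaa). \]
This identification is canonical up to a scalar, is a multiple of a unitary, and commutes with $\End_K(V)$. Each $a\in\A_1(V)$ thus defines an operator $\widehat a(P,\lambda,\chi)\in\End V^\lambda$.

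\subsubsection{An explicit formula}

Put $\mathfrak s=(\m\cap\p)\times\aaa\times\mathfrak n$. For $S=(Y,H,U)\in\mathfrak s$, put $s(S)=e^Ye^He^U$. The map $(k,S)\mapsto ks(S)$ is a diffeomorphism onto $G$, and we write the Haar measure as $j_P(S)\,dk\,dS$. The set $s(\mathfrak s)$ is stable under inversion. Hence
\[ s(S)^{-1}=k(S)\exp\psi(S), \]
where $k(\cdot)$ is smooth, $k(0)=1$, and $\psi:\mathfrak s\to\p$ is a diffeomorphism fixing $0$. Its differential at $0$ is $-(Y+H+\frac12(U-\theta U))$, and it carries $j_P(0)\,dS$ to $dX$.

An element of $E_V(\Pi(P,\lambda,\chi))$ is a function $\Phi:G\to\overline{\sigma_\lambda}\otimes V$ with $\Phi(kg)=k\Phi(g)$ and the usual equivariance on the right. For smooth compactly supported $f\in\A_1(V)$, we have $(f\Phi)(1)=\int_Gf(g^{-1})\Phi(g)\,dg$. Let $e_M$ be the projection onto $(\overline{\sigma_\lambda}\otimes V)^{K_M^\circ}$, and $\rho$ the half-sum of the roots of $\aaa$ in $\mathfrak n$. We obtain
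\begin{equation}\label{formula} \widehat f(P,\lambda,\chi)=\int_{\mathfrak s}e^{-i\langle\chi,H\rangle-\rho(H)}\ e_M\Big[\overline{\sigma_\lambda}(e^{-Y})\otimes k(S)f(\exp\psi(S))\Big]e_M\ j_P(S)\,dS. \end{equation}
By the Riemann--Lebesgue lemma and density, $\widehat a(P,\lambda,\cdot)$ is continuous and vanishes at infinity for every $a\in\A_1(V)$.

\subsubsection{Independence of the parabolic subgroup}\label{poly}

In this subsection $G$ is connected. The algebra $\mathcal H=(U(\g_\C)\otimes\End V)^K$ acts on $E_V(X)$ for every $(\g,K)$-module $X$. The functor $E_V$ is exact. It takes an irreducible module to an irreducible module or to zero: if $u\in U(\g_\C)\otimes\End V$ sends one invariant vector to another, so does its $K$-average.

Let $\pi$ be a tempered representation of finite length. The functions $g\mapsto e_V(\pi(g)\otimes A)e_V$, for $A\in\End V$, are real analytic. Their derivatives at $1$ are the operators coming from $\mathcal H$. Therefore $\mathcal H$ and $\A_1(V)$ have the same image in $\End E_V(\pi)$, and the action of $\mathcal H$ determines that of $\A_1(V)$.

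Let $\phi_P(\nu)$ be the action of $\mathcal H$ on $E_V(\pi_{P,\sigma,\nu})=(\sigma\otimes V)^{K_M}$. In the compact picture, $X\in\g$ acts by an operator independent of $\nu$ plus multiplication by $k\mapsto\langle\nu,\operatorname{Ad}(k^{-1})X\rangle$. So $\phi_P(\nu)(x)$ is polynomial in $\nu$ for each $x\in\mathcal H$. If $u:\p\to\End V$ is an equivariant homogeneous polynomial of degree $d$, with symmetrization $\tilde u\in\mathcal H$, then
\begin{equation}\label{symbol} \phi_P(\nu)(\tilde u)=1\otimes u(\nu)+(\text{terms of degree}<d). \end{equation}
Call $\xi\in\aaa$ regular if no root of $\aaa$ vanishes on it; then $K_\xi=K_M$. By the Stone--Weierstrass theorem on the orbit $K\xi$, the values $u(\xi)$ then span $\End_{K_M}(V)$. Finally, unitarity for imaginary $\nu$ gives $\phi_P(\nu)(x)^*=\phi_P(-\overline\nu)(x^*)$ for all $\nu$.

\begin{prop}\label{indep} The operator $\widehat a(P,\lambda,\chi)$ is the same for all parabolic subgroups $P$ with split component $\aaa$.
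\end{prop}
\begin{proof} Let $P,P'$ be two of them. Let $\sigma$ be an irreducible summand of $\Ind_{M^\circ}^M\overline{\sigma_\lambda}$, and suppose $E=(\sigma\otimes V)^{K_M}$ is not zero. It suffices to prove that $\phi_P=\phi_{P'}$ on $E$. Fix a regular $\xi\in\aaa$, and put $\phi(z)=\phi_P(z\xi)$ and $\phi'(z)=\phi_{P'}(z\xi)$ for $z\in\C$.

\emph{Step 1: $\End_{K_M}(V)$ acts irreducibly on $E$.} Write $\sigma|_{M^\circ}=\bigoplus_j\sigma_j\otimes U_j$, with the $\sigma_j$ irreducible and pairwise inequivalent. Their minimal types $\eta_j$ are pairwise inequivalent by (T1), and $\sigma_{\min}=\bigoplus\eta_j\otimes U_j$ is stable under $K_M$. A $K_M$-submodule of $\sigma_{\min}$ has the form $\bigoplus\eta_j\otimes U_j'$. It generates the $M^\circ$-module $\bigoplus\sigma_j\otimes U'_j$, which is stable under $M=K_MM^\circ$. So $\sigma_{\min}$ is irreducible. By Lemma \ref{lower}(b) we have $E=(\sigma_{\min}\otimes V)^{K_M}$, and the claim follows.

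\emph{Step 2: if $\re z\ne0$, then $\phi(z)$ and $\phi'(z)$ are irreducible and equivalent.} Put $\nu=z\xi$. By (T2), $\pi_{P,\sigma,\nu}$ and $\pi_{P',\sigma,\nu}$ have the same composition factors, and we may compute them with a parabolic subgroup to which (T3) applies. Each factor other than the Langlands quotient occurs in some $\pi_{P'',\sigma'',\nu''}$ with $\|\re\nu''\|<\|\re\nu\|$. Let $\lambda''$ be the infinitesimal character of $\sigma''$. Equality of infinitesimal characters gives
\[ \|\lambda''\|^2+\|\re\nu''\|^2=r^2+\|\re\nu\|^2. \]
So $\|\lambda''\|>r$, and $E_V$ annihilates this factor by Lemma \ref{lower}(a). Both $\phi(z)$ and $\phi'(z)$ are therefore isomorphic to the image under $E_V$ of the Langlands quotient.

\emph{Step 3: a polynomial intertwiner.} The equations $R\,\phi(z)(x)=\phi'(z)(x)\,R$, for $x\in\mathcal H$, are linear in $R\in\End E$ and have polynomial coefficients. By Step 2 they have a nonzero solution for infinitely many $z$, hence one over $\C(z)$. Clearing denominators and common factors, we get a polynomial solution $R(z)$ that vanishes for no $z$. By \eqref{symbol}, its leading coefficient commutes with $\End_{K_M}(V)$. By Step 1, this coefficient is a nonzero scalar. Hence
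\[ \deg\det R=\dim E\cdot\deg R. \]

\emph{Step 4: $\det R$ has no zeros.} For $\re z\neq0$, the operator $R(z)$ is invertible by Step 2 and Schur's lemma. The polynomial $R(-\overline z)^*R(z)$ commutes with $\phi(z)$. It is therefore scalar for $\re z\ne0$, hence for all $z$. For imaginary $z$ this says that $R(z)^*R(z)$ is scalar. As $R(z)\neq0$, the operator $R(z)$ is invertible there too.

Thus $\det R$ is constant, and $R$ is a constant nonzero scalar. So $\phi_P=\phi_{P'}$ on $\C\xi$ for every regular $\xi$, and hence on $\aaa_\C$.
\end{proof}

\subsubsection{The isomorphism}

For $a\in\A_1^\circ(V)$ and $k\in K$, transport of structure gives
\begin{equation}\label{equiv} \widehat{k\cdot a}\,(kPk^{-1},k\lambda,k\chi)=k\,\widehat a(P,\lambda,\chi)\,k^{-1}. \end{equation}
Suppose $G$ is connected, so that $k\cdot a=a$. By Proposition \ref{indep} and \eqref{equiv}, the function $\widehat a(P,\lambda,\cdot)$ on $\aaa$ is $\Gamma$-equivariant. By Lemma \ref{fine}(c) it extends to $\p_\lambda$. By \eqref{equiv} again, the extension does not depend on $\aaa$ and is equivariant in $\lambda$. We obtain a morphism
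\[ \F_1:\A_1(V)\to\B,\qquad\F_1(a)(\lambda,\chi)=\widehat a(P,\lambda,\chi). \]
For general $G$, the morphism attached to $G^\circ$ and $V|_{K^\circ}$ is $K/K^\circ$-equivariant, by \eqref{equiv}. The invariants in its target form $\B$. By \eqref{fixed} it restricts to a morphism $\F_1:\A_1(V)\to\B$, given by the same formula.

\begin{prop}\label{isoG} The morphism $\F_1$ induces an isomorphism $\mathbf Q_1\cong\B$.
\end{prop}
\begin{proof} By Proposition \ref{ht}, the irreducible summands of the $\Pi(P,\lambda,\chi)$ with $\lambda\in\Lambda(V)$ are exactly the elements of $\widetilde G$ of height $r$. So $\F_1$ induces an injection $\mathbf Q_1\to\B$.

For surjectivity, averaging over $K/K^\circ$ reduces us to connected $G$. (The multiplicities in $V|_{K^\circ}$ play no role below.) Every irreducible representation of $\B$ occurs in an evaluation at some point $(\lambda,\chi)$, and $\A_1(V)$ acts nondegenerately in these evaluations. By Lemma \ref{rich}, it suffices to show that an $\A_1(V)$-intertwiner between two evaluations is a $\B$-intertwiner.

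Such an operator comes from a $G$-intertwiner $\Pi(P,\lambda,\chi)\to\Pi(P',\lambda',\chi')$. If it is not zero, (T4) and (T1) show that $(\lambda,\chi)$ and $(\lambda',\chi')$ are $K$-conjugate. We may thus assume the two points and the two parabolic subgroups are equal. It remains to show that the commutant of $\Pi(P,\lambda,\chi)$ acts on $V^\lambda$ by linear combinations of elements of $K_{\lambda,\chi}$.

Let $T=K_\lambda\cap M$. The operators $\F_1(a)(\lambda,\xi)$, for $\xi\in\aaa$, lie in $\End_T(V^\lambda)$. We claim that they fill this algebra for $\xi$ in a dense subset of $\aaa$. Let $\xi_0$ be regular. By Lemma \ref{top} for $L_{\xi_0}=MA$, the algebra $\End_{K_M}(V)$ restricts onto $\End_T(V^\lambda)$. So there are homogeneous equivariant polynomials $u_1,\dots,u_n$ whose values at $\xi_0$ restrict to a basis of $\End_T(V^\lambda)$. In a fixed basis of that algebra, the determinant of the $n$ operators by which the $\tilde u_j$ act at $\nu=i\xi$ is a polynomial in $\xi$. By \eqref{symbol}, its part of top degree is not zero. Since $\mathcal H$ and $\A_1(V)$ have the same image, the claim follows.

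By (T4), the commutant of $\Pi(P,\lambda,\chi)$ is spanned by the values at $\chi$ of continuous families
\[ J(\xi):\Pi(P,\lambda,\xi)\to\Pi(P,\lambda,k\xi), \]
where $k\in N_K(\aaa)$ fixes $\chi$ and carries one summand of $\Ind_{M^\circ}^M\overline{\sigma_\lambda}$ to another. By (T1), we may multiply $k$ by an element of $K_M$ so that $k\lambda=\lambda$. By equivariance, the operator $k^{-1}J(\xi)$ on $V^\lambda$ commutes with every $\F_1(a)(\lambda,\xi)$. By the claim and the bicommutant theorem, it lies in the span of $T$ for a dense set of $\xi$. By continuity this holds at $\xi=\chi$. So $J(\chi)$ lies in the span of $kT\subset K_{\lambda,\chi}$.
\end{proof}

\begin{proof}[Proof of Theorem B(i)] The irreducible tempered representations with real infinitesimal character and height $r$ are the summands of the $\Pi(P,\lambda,0)$ with $\lambda\in\Lambda(V)$. By Proposition \ref{isoG} and \eqref{irrB}, they correspond bijectively to the $E(0,\mu)$ with $h(\mu)=r$. Let $\mathbf V_G(\mu)$ correspond to $E(0,\mu)$. Then $E_V(\mathbf V_G(\mu))\cong(\mu\otimes V)^K$ as modules over $\End_K(V)$. This says that $\mu$ occurs once in $\mathbf V_G(\mu)$, and that no other $K$-type of height $r$ occurs.
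\end{proof}

\subsection{Subquotients of the motion group's algebra}

Theorem B(i) now holds for every $L_\chi$, so the representations $\mathbf M(\chi,\mu)$ are defined.

\begin{lemma}\label{match} Both $\mathbf M(\chi,\mu)$ and $\mathbf M_0(\chi,\mu)$ have height $h_\chi(\mu)$. If this number is $r$, then $\mathbf M(\chi,\mu)$ is irreducible and corresponds under $\F_1$ to $E(\chi,\mu)$.
\end{lemma}
\begin{proof} The representation $\mathbf V_{L_\chi}(\mu)$ is a summand of some $\Pi(P',\lambda,0)$ for the group $L_\chi$, with $\|\lambda\|=h_\chi(\mu)$. The split component $\aaa$ of $P'$ contains $\chi$, which is central in $\g_\chi$. Induction in stages exhibits $\mathbf M(\chi,\mu)$ as a subrepresentation of $\Pi(P,\lambda,\chi)$, for a parabolic subgroup $P$ with the same $\aaa$. By Proposition \ref{ht}, all its irreducible summands have height $h_\chi(\mu)$.

Let $\tau$ be one of its lowest $K$-types. By Frobenius reciprocity, $\tau|_{K_\chi}$ shares a $K_\chi$-type with $\mathbf V_{L_\chi}(\mu)$. That type has height at most $h_\chi(\mu)$ by Lemma \ref{hered}, so it is $\mu$. Hence $\tau$ occurs in $\Ind_{K_\chi}^K\mu=\mathbf M_0(\chi,\mu)|_K$. By Lemma \ref{hered}, no $K$-type of smaller height occurs there. This proves the first assertion.

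Suppose $h_\chi(\mu)=r$. Inside $E_V(\Pi(P,\lambda,\chi))=V^\lambda$ we have
\[ E_V(\mathbf M(\chi,\mu))=(\mathbf V_{L_\chi}(\mu)\otimes V)^{K_\chi}\cong(\mu\otimes V)^{K_\chi}, \]
as modules over $\End_{K_\chi}(V)$. This is the irreducible $\B$-module $E(\chi,\mu)$. Every irreducible summand of $\mathbf M(\chi,\mu)$ has height $r$ and so contributes to it. There is therefore only one summand.
\end{proof}

The Fourier transform $\check f(\chi)=\int_\p f(X)e^{i\langle\chi,X\rangle}dX$ identifies $\A_0(V)$ with $C_0(\p,\End V)^K$. An element $a$ acts on $E_V(\mathbf M_0(\chi,\mu))=(\mu\otimes V)^{K_\chi}$ by $1\otimes\check a(\chi)$. If $\chi\in\p_\lambda$, then $\check a(\chi)$ commutes with $\lambda$. We can thus define a morphism
\[ \F_0:\A_0(V)\to\B,\qquad\F_0(a)(\lambda,\chi)=\check a(\chi)|_{V^\lambda}. \]

\begin{prop}\label{isoG0} The morphism $\F_0$ induces an isomorphism $\mathbf Q_0\cong\B$, under which $\mathbf M_0(\chi,\mu)$ corresponds to $E(\chi,\mu)$.
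\end{prop}
\begin{proof} The pullback of $E(\chi,\mu)$ is $E_V(\mathbf M_0(\chi,\mu))$. By Lemma \ref{match} and \eqref{irrB}, these pullbacks are exactly the irreducible representations of $\mathbf Q_0$, each obtained once. So $\F_0$ induces an injection $\mathbf Q_0\to\B$. It is onto by Lemma \ref{rich}.
\end{proof}

\begin{proof}[Proof of Theorem A(ii) and of Theorem B(ii), (iii)] Suppose first that $G$ is connected. By Proposition \ref{ht}, the height of $\pi\in\widetilde G$ is the norm of the real part of its infinitesimal character. The infinitesimal character is continuous on $\widetilde G$ (see \cite[\S3.1]{BHY}), and heights form a discrete set. So the height is locally constant, and $C^*_r(G)$ is the direct sum of the $\mathbf C_1[p]$. For general $G$, the central multipliers of $C^*_r(G^\circ)$ that define this splitting are $K$-invariant, so they split $C^*_r(G)$ in the same way. By Propositions \ref{isoG} and \ref{isoG0}, both $\mathbf C_1[p]$ and $\mathbf C_0[p]$ are Morita equivalent to $\B[p]$. This proves Theorem A(ii).

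These equivalences give a homeomorphism between the parts of $\widehat{G_0}$ and $\widetilde G$ of height $r_p$. By Lemma \ref{match}, it sends $\mathbf M_0(\chi,\mu)$ to $\mathbf M(\chi,\mu)$. The spaces $E_{V_p}$ of these two representations are isomorphic over $\End_K(V_p)$, so their lowest $K$-types and multiplicities agree. The inverse bijection is continuous because the parts of $\widetilde G$ are open.
\end{proof}

\section{Deformation of the subquotients}

\subsection{Rigidity of the field}

We keep the notation of Section 4. For $t>0$, identify $\A_t(V)$ with $\A_1(V)$ as in \S2.1, and set
\[ \F_t(a)(\lambda,\chi)=\F_1(a)(\lambda,\chi/t). \]
By Propositions \ref{isoG} and \ref{isoG0}, $\F_t$ induces an isomorphism $\mathbf Q_t\cong\B$ for every $t\in[0,1]$.

\begin{lemma}\label{cont} For every $a\in e_V(\mathcal C\otimes\End V)e_V$, the map $t\mapsto\F_t(a_t)$ is continuous from $[0,1]$ to $\B$.
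\end{lemma}
\begin{proof} The $\F_t$ are contractive, so we may assume $a_t(k,X)=kF(X,t)$, with $F$ smooth and compactly supported. The norm of $\B$ is a supremum over finitely many $\lambda$ and, for each of them, over $\chi$ in one subspace $\aaa$. Fix $\lambda$ and $P$. Substituting $tS$ for $S$ in \eqref{formula} gives, for $t>0$,
\[ \F_t(a_t)(\lambda,\chi)=\int_{\mathfrak s}e^{-i\langle\chi,H\rangle}\,\Psi(S,t)\,dS, \]
where
\[ \Psi(S,t)=e^{-t\rho(H)}\,j_P(tS)\ e_M\Big[\overline{\sigma_\lambda}(e^{-tY})\otimes k(tS)F\big(t^{-1}\psi(tS),t\big)\Big]e_M. \]
The map $t^{-1}\psi(tS)$ extends smoothly to $t=0$, with value $d\psi_0(S)$. As $e_M$ has finite rank, $\Psi$ extends continuously to $\mathfrak s\times[0,1]$. Its support is compact, because $\psi^{-1}$ fixes $0$ and is Lipschitz on balls. So the integral is continuous in $t\in[0,1]$, uniformly in $\chi$.

At $t=0$, put $X=d\psi_0(S)$. Then $\langle\chi,X\rangle=-\langle\chi,H\rangle$ and $j_P(0)\,dS=dX$. The integral becomes $e_M[1\otimes\check a_0(\chi)]e_M$. Under the identification of Lemma \ref{lower}(b), this is $\check a_0(\chi)|_{V^\lambda}=\F_0(a_0)(\lambda,\chi)$.
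\end{proof}

\begin{proof}[Proof of Theorem A(i)] By Lemma \ref{cont}, the $\F_t$ define a $C[0,1]$-linear morphism into $C([0,1],\B)$. It vanishes on the corner of $\mathcal I[p-1]\otimes\End V$, because it does so in each fibre. We obtain a morphism
\[ \F:\ e_V\big(\mathcal C[p]\otimes\End V\big)e_V\longrightarrow C([0,1],\B). \]
The fibre of the source at $t$ is $\mathbf Q_t$, so $\F$ is an isomorphism on every fibre. The norm in a $C[0,1]$-algebra is the supremum of the fibre norms, so $\F$ is isometric. Its image is a closed $C[0,1]$-submodule that maps onto every fibre. A partition of unity shows that $\F$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem A(iii)] By (i) and Lemma \ref{fine}(c), it suffices to find a finite filtration of $C_0(\aaa,\End V^\lambda)^\Gamma$ with subquotients Morita equivalent to commutative algebras. The group $\Gamma$ acts on $\aaa$ through a finite group. Choose a finite $\Gamma$-stable family of linear hyperplanes such that every proper subspace of the form $\aaa^w$, with $w\in\Gamma$, is an intersection of some of them.

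If $w$ preserves a facet $\Omega$ of this arrangement, it fixes a point of $\Omega$ by convexity. Then $\Omega$ meets $\aaa^w$, so it is contained in $\aaa^w$. Filtering $\aaa$ by the dimension of the facets, we therefore get subquotients that are finite direct sums of algebras $C_0(\Omega)\otimes\End_{\Gamma_\Omega}(V^\lambda)$. The second factor is finite-dimensional, so each of these is Morita equivalent to a commutative algebra.
\end{proof}

\subsection{A filtered Connes--Kasparov isomorphism}

The last step is the argument of \cite[\S7]{Hig}.

\begin{cor} Let $G$ be any reductive group. For all $t\in[0,1]$ and all $p$, evaluation at $t$ induces isomorphisms
\[ K_*(\mathcal I[p])\cong K_*(\mathbf I_t[p]),\qquad K_*(\mathcal C)\cong K_*(C^*_r(G_t)). \]
Thus the deformation map $K_*(C^*(G_0))\to K_*(C^*_r(G))$ is an isomorphism, and it is the direct limit of isomorphisms $K_*(\mathbf I_0[p])\to K_*(\mathbf I_1[p])$.
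\end{cor}
\begin{proof} The inclusion of a full corner is an isomorphism in K-theory. By Theorem A(i), the evaluation map $\mathcal C[p]\to\mathbf C_t[p]$ therefore has the same effect in K-theory as the evaluation map $C([0,1],\B[p])\to\B[p]$, which is a homotopy equivalence. The six-term exact sequence and the five lemma give the statement for $\mathcal I[p]$, by induction on $p$. The statement for $\mathcal C$ follows because K-theory commutes with direct limits.
\end{proof}

By the observation of Connes and Higson, the statement for $\mathcal C$ is the Connes--Kasparov isomorphism for $G$, which is known from \cite{Laf,CEN}. The corollary shows that, for every reductive group, it already holds at each finite stage of the filtration by height.

\end{document}
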